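\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\RS}{\mathcal R_{\mathrm S}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bw}{\mathbf w}
\newcommand{\bW}{\mathbf W}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Exact Common Information and Exact Channel Synthesis:\\ A Telescoping Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Yu's single-letter formulas
for exact common information and exact channel synthesis on finite
alphabets, and of the associated additivity theorems. The converse is
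one telescoping sum. It requires neither the construction of a coupling
nor a multi-letter characterization.
\end{abstract}

\section{Introduction}

\subsection{Common information}

Two terminals observe the same random variable $W$. Without communicating,
they must produce the two halves of a correlated source, and the aim is
to make $W$ as small as possible.

Let $\pi$ be a distribution on a finite set $\X\times\Y$. We call
$(W,X,Y)$ a \emph{synthesis} of $\pi$ if $W$ is discrete, $X-W-Y$ is a
Markov chain, and $P_{XY}=\pi$. The synthesis is \emph{finite} if $W$
takes finitely many values. Values of $W$ with probability zero are
always discarded, and logarithms are natural.

Wyner \cite{Wyner} showed that if $\pi^{\otimes n}$ need only be
approximated, the least rate is the minimum of $I(W;XY)$ over syntheses
of $\pi$. Kumar, Li, and El Gamal \cite{KLE} allowed no error, which
leads to the \emph{exact common information}
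\[
C_{\mathrm{Exact}}(\pi):=\lim_{n\to\infty}\frac1n\inf\bigl\{H(W):
(W,X^n,Y^n)\text{ is a synthesis of }\pi^{\otimes n}\bigr\}.
\]
Yu and Tan \cite{YT1} found a single-letter upper bound on this quantity.
They proved that for doubly symmetric binary sources the bound is tight
and can exceed Wyner's. Yu recently proved tightness for Gaussian sources
\cite{YuG}, and then for all finite sources \cite{Yu}.

\subsection{Distributed channel synthesis}

In channel synthesis, a sender observes $X^n\sim\pi_X^{\otimes n}$ and
shares with a receiver a uniform random variable $K$, independent of
$X^n$. The sender transmits a discrete message $M$, and the receiver
outputs $Y^n$. A code is thus a joint distribution
\begin{equation}
P_K\,\pi_X^{\otimes n}\,P_{M|X^nK}\,P_{Y^n|MK},\label{eq:code}
\end{equation}
and it is \emph{exact} if $P_{X^nY^n}=\pi^{\otimes n}$.

\begin{defn}
The region $\cR_{\mathrm{Exact}}(\pi)$ is the closure of the set of pairs
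$(R_0,R)$ for which, at some blocklength $n$, there is an exact code with
$H(K)=nR_0$ and $H(M|K)\le nR$.
\end{defn}

The approximate version of this tradeoff was determined by Cuff
\cite{Cuff} and by Bennett et al.\ \cite{BDHSW}. For the exact version,
Yu and Tan \cite{YT2} gave a single-letter inner bound, which Yu
\cite{Yu} showed to be tight.

\subsection{Multi-letter characterizations}

Let $P$ and $Q$ be distributions on $\X$ and $\Y$, with set of couplings
$\cC(P,Q)$. We call $(P,Q)$ \emph{compatible} with $\pi$ if $\pi(x,y)>0$
whenever $P(x)Q(y)>0$. For such a pair, put
\begin{equation}
\Phi_\pi(P,Q):=\max_{T\in\cC(P,Q)}\E_T\log\frac{P(X)Q(Y)}{\pi(X,Y)}
=\max_{T\in\cC(P,Q)}\E_T\log\frac1{\pi(X,Y)}-H(P)-H(Q).\label{eq:phi}
\end{equation}
This is the quantity $\Phi_{c_\pi}(P,Q)$ of \cite{Yu}. Every synthesis of
$\pi$ satisfies
\begin{equation}
P_W(w)\,P_{X|w}(x)\,P_{Y|w}(y)\le\pi(x,y),\label{eq:pointwise}
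\end{equation}
so each pair $(P_{X|w},P_{Y|w})$ is compatible with $\pi$. We write
\[
J(W;X,Y):=\sum_wP_W(w)\,\Phi_\pi(P_{X|w},P_{Y|w}).
\]
Taking $T=P\otimes Q$ in \eqref{eq:phi} shows that $\Phi_\pi\ge0$ and
$J(W;X,Y)\ge I(W;XY)$. With $(W,X,Y)$ ranging over finite syntheses of
$\pi$, define
\begin{align*}
\Gamma(\pi)&:=\inf J(W;X,Y),\\
\RS(\pi)&:=\bigcup\bigl\{(R_{\mathrm S},R):R_{\mathrm S}\ge J(W;X,Y),\ R\ge I(W;X)\bigr\},\\
\cR(\pi)&:=\bigl\{(R_0,R)\in[0,\infty)^2:(R_0+R,R)\in\RS(\pi)\bigr\}.
\end{align*}
Yu and Tan \cite{YT1,YT2} proved that
\begin{equation}
C_{\mathrm{Exact}}(\pi)=\lim_{n\to\infty}\frac1n\Gamma(\pi^{\otimes n}),
\qquad
\cR_{\mathrm{Exact}}(\pi)=\mathrm{cl}\bigcup_{n\ge1}\frac1n\cR(\pi^{\otimes n}).
\label{eq:multi}
\end{equation}
These formulas are the starting point of \cite{Yu}. We do not use them.

\subsection{Main results}

We prove the four theorems of \cite{Yu}, numbered as they are there. The
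statements are Yu's, and our contribution is the proof. All sources have
finite alphabets and may have zero entries.

\begin{thm}\label{thm:gamma}
Any two sources satisfy
$\Gamma(\pi_1\otimes\pi_2)=\Gamma(\pi_1)+\Gamma(\pi_2)$. In particular,
$\Gamma(\pi^{\otimes n})=n\Gamma(\pi)$ for all $n\ge1$.
\end{thm}

\begin{thm}\label{thm:eci}
Every source satisfies $C_{\mathrm{Exact}}(\pi)=\Gamma(\pi)$.
\end{thm}

\begin{thm}\label{thm:region}
Any two sources satisfy
$\RS(\pi_1\otimes\pi_2)=\RS(\pi_1)+\RS(\pi_2)$. In particular,
$\RS(\pi^{\otimes n})=n\RS(\pi)$ for all $n\ge1$.
\end{thm}

\begin{thm}\label{thm:ecs}
Every source satisfies $\cR_{\mathrm{Exact}}(\pi)=\cR(\pi)$.
\end{thm}

The proof in \cite{Yu} glues optimal one-letter couplings in opposite
orders and verifies that the result is a coupling. It deduces a
superadditivity inequality for $\Phi$, extends it to infinite costs by
truncation, obtains additivity, and finally invokes \eqref{eq:multi}.

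We use instead the fact that a function $f(x)+g(y)$ has the same mean
under every coupling. We bound the $i$th log-likelihood ratio by a
difference $V_{i-1}-V_i$ of this form, and add the bounds
(Lemma~\ref{lem:tel}). This leads straight from \eqref{eq:pointwise} to
$H(W)\ge n\Gamma(\pi)$, without any duality theorem. With linear
programming duality, the same lemma gives additivity. We also prove
achievability directly, so that no coding theorem is quoted.

Several ingredients are borrowed. The auxiliary variables in
\eqref{eq:aux} and the identity \eqref{eq:mi} are those of \cite{Yu}, and
Lemma~\ref{lem:tel} is the dual counterpart of Yu's superadditivity
inequality. Conditioning on the past of one sequence and the future of
another is familiar from Csisz\'ar and K\"orner \cite{CK}. The bound
\eqref{eq:pointwise} is used for a multi-letter converse in
\cite[Proposition~1]{YuG}, and \cite{YT1} remarks that duality applies
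to the maximum in \eqref{eq:phi}. Optimizing one coordinate at a time is
standard in dynamic programming and in the tensorization of transport
inequalities \cite{GL}. A related Gaussian argument based on time
reversal was given by Courtade, Fathi, and Mikulincer \cite{CFM}, and in
dual form by Lehec \cite{Lehec}.

Achievability is due to Yu and Tan \cite{YT1,YT2}. We follow their plan
of a truncated random code completed by a rarely used lossless code, with
Chernoff sampling as in \cite{Winter,BDHSW}. Truncating by the dual
variables lets us dispense with types and R\'enyi divergences.

\section{Proof of Theorems \ref{thm:gamma} and \ref{thm:region}}

\subsection{Dual pairs}

Let $(P,Q)$ be compatible with $\pi$. Real functions $f,g$ form a
\emph{dual pair} for $(P,Q,\pi)$ if
\[
\log\frac{P(x)Q(y)}{\pi(x,y)}\le f(x)+g(y)
\qquad\text{whenever }P(x)Q(y)>0.
\]
The \emph{value} of the pair is $\E_Pf+\E_Qg$. Averaging this inequality
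under an arbitrary coupling gives
\begin{equation}
\Phi_\pi(P,Q)\le\E_Pf+\E_Qg.\label{eq:weak}
\end{equation}
By linear programming duality for the finite transportation problem
\cite[Section~2.5]{PC}, some dual pair attains equality in
\eqref{eq:weak}. We call such a pair \emph{optimal}.

\subsection{The telescoping sum}

Let $(W,X^n,Y^n)$ be a synthesis of $\pi_1\otimes\dots\otimes\pi_n$, and set
\begin{equation}
U_i:=(W,X^{i-1},Y_{i+1}^n),\qquad 1\le i\le n.\label{eq:aux}
\end{equation}
Given $W$, the sequences $X^n$ and $Y^n$ are independent. So given $U_i$,
the letters $X_i$ and $Y_i$ are independent, with laws
$P_{X_i|WX^{i-1}}$ and $P_{Y_i|WY_{i+1}^n}$. Hence $(U_i,X_i,Y_i)$ is a
synthesis of $\pi_i$. Since $X_1,\dots,X_n$ are independent, we also have
\begin{equation}
\sum_{i=1}^nI(U_i;X_i)=\sum_{i=1}^n\bigl[H(X_i)-H(X_i|W,X^{i-1})\bigr]=I(W;X^n).
\label{eq:mi}
\end{equation}

\begin{lem}[Telescoping]\label{lem:tel}
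Suppose that for each $w$ there is a dual pair of value $v(w)$ for
$(P_{X^n|w},P_{Y^n|w},\pi_1\otimes\dots\otimes\pi_n)$. Then
\[
\sum_{i=1}^nJ(U_i;X_i,Y_i)\le\E\,v(W).
\]
\end{lem}

\begin{IEEEproof}
Fix $w$, write $P=P_{X^n|w}$ and $Q=P_{Y^n|w}$, and let $(f,g)$ be the
dual pair. Below, $x^n$ and $y^n$ range over the supports of $P$ and $Q$,
so all terms are finite. Put
\[
\ell_i(x^i,y_i^n):=\log\frac{P(x_i|x^{i-1})\,Q(y_i|y_{i+1}^n)}{\pi_i(x_i,y_i)}.
\]
The hypothesis says that $\ell_1+\dots+\ell_n\le f(x^n)+g(y^n)$. For
$0\le i\le n$, define
\[
V_i(x^i,y_{i+1}^n):=\max_{x_{i+1}^n:\,P(x^n)>0}
\bigl\{\ell_{i+1}+\dots+\ell_n-f(x^n)\bigr\}.
\]
Then $V_0\le g$, $V_n=-f$, and $V_{i-1}=\max_{x_i}(\ell_i+V_i)$. In particular,
\[
\ell_i\le V_{i-1}(x^{i-1},y_i^n)-V_i(x^i,y_{i+1}^n).
\]
Once $(x^{i-1},y_{i+1}^n)$ is fixed, $V_{i-1}$ depends only on $y_i$, and
$V_i$ only on $x_i$. Thus $(-V_i,V_{i-1})$ is a dual pair for
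$\bigl(P(\cdot|x^{i-1}),Q(\cdot|y_{i+1}^n),\pi_i\bigr)$. Applying
\eqref{eq:weak} and averaging over $(x^{i-1},y_{i+1}^n)$ gives
\[
\E\,\Phi_{\pi_i}\bigl(P(\cdot|X^{i-1}),Q(\cdot|Y_{i+1}^n)\bigr)\le\E V_{i-1}-\E V_i,
\]
where all expectations are under $P\otimes Q$. The right-hand sides add
up to $\E V_0-\E V_n\le\E_Qg+\E_Pf=v(w)$. Now average over $w$.
\end{IEEEproof}

\subsection{Additivity}

Take a finite synthesis of $\pi_1\otimes\pi_2$, and apply
Lemma~\ref{lem:tel} with optimal dual pairs:
\[
J(U_1;X_1,Y_1)+J(U_2;X_2,Y_2)\le J(W;X^2,Y^2).
\]
Together with \eqref{eq:mi}, this gives
$\RS(\pi_1\otimes\pi_2)\subseteq\RS(\pi_1)+\RS(\pi_2)$.

For the other inclusion, combine independent finite syntheses of $\pi_1$
and $\pi_2$. The mutual informations add. The new $J$ is at most the sum
of the two old ones, because adding optimal dual pairs for the factors
gives a dual pair for the product.

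So $\RS$ is additive. Hence so is $\Gamma$, which is the infimum of the
first coordinate over $\RS$. The statements about $\pi^{\otimes n}$
follow by induction. Here the sum of $n$ copies of $\RS(\pi)$ equals
$n\RS(\pi)$ because $\RS(\pi)$ is convex, as one sees by including a
time-sharing variable in $W$.

\section{Proof of Theorems \ref{thm:eci} and \ref{thm:ecs}}

\subsection{Converse}

A routine compactness argument deals with countably infinite $W$ and with
the closure in the definition of $\cR_{\mathrm{Exact}}$.

\begin{lem}[Closedness]\label{lem:closed}
The region $\RS(\pi)$ is closed, and it contains $(J(W;X,Y),I(W;X))$ for
every synthesis of $\pi$, finite or not.
\end{lem}

\begin{IEEEproof}
The compatible pairs $(P,Q)$ form a compact set. On this set $\Phi_\pi$
is continuous: no coupling charges a zero of $\pi$, and the value of a
transportation problem with finite costs is continuous in its marginals.
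Therefore the vectors
$\bigl(P\otimes Q,\ \Phi_\pi(P,Q),\ H(\pi_X)-H(P)\bigr)$ have a compact
convex hull $\mathcal H$, which contains their countable averages as well.
A synthesis of $\pi$ is an average with first component $\pi$, and the
other two components are then $J(W;X,Y)$ and $I(W;X)$. Hence
$\RS(\pi)=\{(s,r):(\pi,s,r)\in\mathcal H\}+[0,\infty)^2$, and both claims
follow.
\end{IEEEproof}

Let $(W,X^n,Y^n)$ be a synthesis of $\pi^{\otimes n}$. By
\eqref{eq:pointwise}, the constants $f=0$ and $g=\log(1/P_W(w))$ form a
dual pair for each $w$. Lemma~\ref{lem:tel} therefore gives
\begin{equation}
H(W)\ge\sum_{i=1}^nJ(U_i;X_i,Y_i)\ge n\Gamma(\pi),\label{eq:converse}
\end{equation}
where the last step uses Lemma~\ref{lem:closed} if $W$ takes infinitely
many values. Thus $C_{\mathrm{Exact}}(\pi)\ge\Gamma(\pi)$.

Given an exact code with rates $(R_0,R)$, take $W=(M,K)$. Then
$(W,X^n,Y^n)$ is a synthesis of $\pi^{\otimes n}$. By
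\eqref{eq:converse}, \eqref{eq:mi}, and the independence of $K$ and $X^n$,
\begin{align*}
n(R_0+R)&\ge H(W)\ge\sum_{i=1}^nJ(U_i;X_i,Y_i),\\
nR&\ge I(M;X^n|K)=I(W;X^n)=\sum_{i=1}^nI(U_i;X_i).
\end{align*}
Convexity of $\RS(\pi)$ and Lemma~\ref{lem:closed} now give
$\cR_{\mathrm{Exact}}(\pi)\subseteq\cR(\pi)$.

\subsection{Achievability}

Fix a finite synthesis $(W,X,Y)$ of $\pi$ and rates with $R_0\ge0$,
$R\ge I(W;X)$, and $R_0+R\ge J(W;X,Y)$. Choose an optimal dual pair
$(f_w,g_w)$ for each $(P_{X|w},P_{Y|w},\pi)$, so that
$\E f_W(X)+\E g_W(Y)=J(W;X,Y)$. Fix $\epsilon>0$.

Bold letters denote sequences of length $n$, and distributions evaluated
at them are $n$-fold products. For a measure $\nu$, we write $|\nu|$ for
its total mass, and we denote its marginals by omitting arguments.

\emph{Truncation.} Let $\nu_{\bw}(\bx,\by)$ be the restriction of
$P_{X|W}(\bx|\bw)P_{Y|W}(\by|\bw)$ to the set where
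\begin{gather*}
\frac1n\sum_if_{w_i}(x_i)\le\E f_W(X)+\epsilon,\qquad
\frac1n\sum_ig_{w_i}(y_i)\le\E g_W(Y)+\epsilon,\\
\frac1n\sum_i\log\frac{P_{X|W}(x_i|w_i)}{\pi_X(x_i)}\le I(W;X)+2\epsilon.
\end{gather*}
No condition involves both $\bx$ and $\by$, so $\nu_{\bw}$ is a product
measure. The first two conditions and the third give, respectively,
\begin{equation}
\nu_{\bw}(\bx,\by)\le e^{n(R_0+R+2\epsilon)}\pi(\bx,\by),\qquad
\nu_{\bw}(\bx)\le e^{n(R+2\epsilon)}\pi_X(\bx).\label{eq:caps}
\end{equation}
For $\bW\sim P_W^{\otimes n}$ we have $\E\nu_{\bW}\le\pi^{\otimes n}$
pointwise, and $\E|\nu_{\bW}|\to1$ by the law of large numbers.

\emph{Sampling.} Let $N_0=\lceil e^{nR_0}\rceil$ and
$N=\lceil e^{n(R+3\epsilon)}\rceil$. Draw independent copies $\bW_{km}$
of $\bW$ for $k\in[N_0]$ and $m\in[N]$, and put
\[
\mu(k,m,\bx,\by):=\frac{\nu_{\bW_{km}}(\bx,\by)}{(1+\epsilon)N_0N}.
\]
We claim that with probability tending to one, for all $k,\bx,\by$,
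\begin{equation}
\mu(\bx,\by)\le\pi(\bx,\by),\qquad
\mu(k,\bx)\le\frac{\pi_X(\bx)}{N_0},\qquad
|\mu|\ge1-2\epsilon.\label{eq:good}
\end{equation}

We use Chernoff's bound. If $\xi_1,\dots,\xi_L\in[0,B]$ are independent
with means at most $1$, then $\E(1+\epsilon)^{\xi_j/B}\le e^{\epsilon/B}$
by convexity, and so
\[
\Pr\Bigl\{\sum_j\xi_j>(1+\epsilon)L\Bigr\}\le e^{-\kappa L/B},\qquad
\kappa:=(1+\epsilon)\log(1+\epsilon)-\epsilon>0.
\]
Apply this to the $N_0N$ variables $\nu_{\bW_{km}}(\bx,\by)/\pi(\bx,\by)$
and, for each $k$, to the $N$ variables $\nu_{\bW_{km}}(\bx)/\pi_X(\bx)$.
(If a denominator vanishes, so do the numerators, and there is nothing to
prove.) In both cases \eqref{eq:caps} gives $L/B\ge e^{n\epsilon}$. There
are only exponentially many choices of $k,\bx,\by$, so a union bound
yields the first two parts of \eqref{eq:good}.

By Markov's inequality, the average of $1-|\nu_{\bW_{km}}|$ is at most
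$\epsilon$ with probability tending to one. In that case
$|\mu|\ge(1-\epsilon)/(1+\epsilon)\ge1-2\epsilon$, which proves the claim.
For each large $n$, fix a realization satisfying \eqref{eq:good}.

\emph{Completion.} The two deficits
\[
\alpha(k,\bx):=\frac{\pi_X(\bx)}{N_0}-\mu(k,\bx),\qquad
\beta(\bx,\by):=\pi(\bx,\by)-\mu(\bx,\by)
\]
are nonnegative and have the same marginal $t(\bx):=\pi_X(\bx)-\mu(\bx)$.
Enlarge the message set to the disjoint union of $[N]$ and $\Y^n$. Extend
$\mu$ by giving the point $(k,m,\bx,\by)$ with $m=\by$ the mass
\[
\alpha(k,\bx)\,\beta(\bx,\by)/t(\bx),
\]
read as $0$ if $t(\bx)=0$. This fills both deficits. We obtain a
distribution of $(K,M,X^n,Y^n)$ under which $K$ is uniform and independent
of $X^n$, and $(X^n,Y^n)\sim\pi^{\otimes n}$.

Moreover, $X^n-(K,M)-Y^n$ is a Markov chain. For $M\in[N]$ this holds
because each $\nu_{\bw}$ is a product measure, and otherwise because
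$Y^n=M$. So the distribution has the form \eqref{eq:code} and is an exact
code. Since $\Pr\{M\notin[N]\}\le2\epsilon$,
\begin{equation}
H(K)=\log N_0,\qquad H(M|K)\le H(M)\le\log2+\log N+2\epsilon n\log|\Y|.
\label{eq:rate}
\end{equation}
Letting $n\to\infty$ and then $\epsilon\to0$ shows that
$(R_0,R)\in\cR_{\mathrm{Exact}}(\pi)$. This proves Theorem~\ref{thm:ecs}.

Finally, take $R_0=0$ and $R=J(W;X,Y)$, which is allowed because
$J(W;X,Y)\ge I(W;XY)\ge I(W;X)$. Then $K$ is constant, so $(M,X^n,Y^n)$
is a synthesis of $\pi^{\otimes n}$, and \eqref{eq:rate} gives
$C_{\mathrm{Exact}}(\pi)\le J(W;X,Y)$. Taking the infimum over finite
syntheses of $\pi$ completes the proof of Theorem~\ref{thm:eci}.

\begin{thebibliography}{10}

\bibitem{Wyner}
A.~D. Wyner.
\newblock The common information of two dependent random variables.
\newblock {\em IEEE Transactions on Information Theory}, 21(2):163--179, 1975.

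\bibitem{KLE}
G.~R. Kumar, C.~T. Li, and A.~El Gamal.
\newblock Exact common information.
\newblock In {\em IEEE International Symposium on Information Theory}, pages 161--165, 2014.

\bibitem{YT1}
L.~Yu and V.~Y.~F. Tan.
\newblock On exact and $\infty$-R\'enyi common informations.
\newblock {\em IEEE Transactions on Information Theory}, 66(6), 2020. arXiv:1810.00295.

\bibitem{YuG}
L.~Yu.
\newblock Exact common information and exact channel synthesis for correlated Gaussian sources.
\newblock arXiv:2608.26012, 2026.

\bibitem{Yu}
L.~Yu.
\newblock Exact common information and exact channel synthesis for correlated discrete sources.
\newblock arXiv:2609.24120, 2026.

\bibitem{Cuff}
P.~Cuff.
\newblock Distributed channel synthesis.
\newblock {\em IEEE Transactions on Information Theory}, 59(11):7071--7096, 2013.

\bibitem{BDHSW}
C.~H. Bennett, I.~Devetak, A.~W. Harrow, P.~W. Shor, and A.~Winter.
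\newblock The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels.
\newblock {\em IEEE Transactions on Information Theory}, 60:2926--2959, 2014.

\bibitem{YT2}
L.~Yu and V.~Y.~F. Tan.
\newblock Exact channel synthesis.
\newblock {\em IEEE Transactions on Information Theory}, 66(5), 2020. arXiv:1810.13246.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner.
\newblock Broadcast channels with confidential messages.
\newblock {\em IEEE Transactions on Information Theory}, 24(3):339--348, 1978.

\bibitem{GL}
N.~Gozlan and C.~L\'eonard.
\newblock Transport inequalities. A survey.
\newblock arXiv:1003.3852, 2010.

\bibitem{CFM}
T.~A. Courtade, M.~Fathi, and D.~Mikulincer.
\newblock Stochastic proof of the sharp symmetrized Talagrand inequality.
\newblock arXiv:2407.09465, 2024.

\bibitem{Lehec}
J.~Lehec.
\newblock On the stochastic proof of the Blaschke--Santal\'o inequality.
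\newblock arXiv:2512.08454, 2025.

\bibitem{Winter}
A.~Winter.
\newblock Compression of sources of probability distributions and density operators.
\newblock arXiv:quant-ph/0208131, 2002.

\bibitem{PC}
G.~Peyr\'e and M.~Cuturi.
\newblock Computational optimal transport.
\newblock {\em Foundations and Trends in Machine Learning}, 11(5--6):355--607, 2019.

\end{thebibliography}

\end{document}
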